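# Safe Reinforcement Learning at the Minimax Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reinforcement learning in an unknown constrained Markov decision process (MDP), where the policy deployed in *every* episode must satisfy the expected-cost constraints. We give Margin-and-Cut (MaC), a black-box reduction from this problem to unconstrained learning with few policy switches. MaC deploys mixtures of policies that are safe throughout an ambiguity set, protects them with a margin, and shrinks the margin in stages. Consider $K$ episodes of length $H$, a fixed number of constraints, and a known baseline policy with slack $\zeta$. The regret is $\tilde O(\sqrt{SAH^5K}/\zeta)$ with $S$ states and $A$ actions, and its leading term is $\tilde O(d\sqrt{H^5K}/\zeta)$ in linear MDPs of dimension $d$. We prove matching lower bounds. As far as we know, these are the first minimax-optimal rates under episode-wise safety. The tabular bound improves the best previous one by a factor of $\sqrt S$.

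## 1 Introduction

A constrained MDP models an agent that collects reward while keeping its expected costs within a budget (Altman, 1999). When the model is known, the best feasible policy solves a linear program. When it is unknown, so are the constraints of that program.

Reinforcement learning without constraints is well understood. Its minimax regret is $\tilde\Theta(\sqrt{SAH^3K})$ in tabular MDPs (Azar et al., 2017; Zhang et al., 2024), and $\tilde\Theta(d\sqrt{H^3K})$ in linear MDPs for large $K$ (He et al., 2023). The optimal algorithms explore freely, and many of the policies they try would break a budget.

*Episode-wise safety* asks for both: low regret, and a feasible policy in every episode. A delivery robot, for example, should meet its expected energy budget on each day of its training. The optimal regret under this requirement has remained open. The table lists the bounds known to us for one constraint, without logarithmic and lower-order terms.

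| Model | Reference | Regret |
|---|---|---|
| Tabular | Liu et al. (2021) | $\sqrt{S^3AH^6K}/\zeta$ |
| Tabular | Bura et al. (2022) | $\sqrt{S^2AH^6K}/\zeta$ |
| Tabular | Yu et al. (2025) | $\sqrt{S^2AH^5K}/\zeta$ |
| Tabular | **This paper, upper and lower bound** | $\sqrt{SAH^5K}/\zeta$ |
| Linear | Kitamura et al. (2025) | $\sqrt K$, with higher powers of $d$ and $H$ |
| Linear | **This paper, upper and lower bound** | $\sqrt{d^2H^5K}/\zeta$ |

Our starting point is an idea that Han, Simchi-Levi, Tan and Zhao (2025) use in mechanism design. They enforce unknown incentive constraints by solving a robust linear program with a safety margin. The price of the margin is linear in its size, so shrinking it with the estimation error gives $\sqrt T$ regret over $T$ rounds.

Carrying this idea to reinforcement learning meets three obstacles. First, an ambiguity set that covers all policies at once costs the extra $\sqrt S$ in the table. Second, the data depend on the policy, so the learner must run policies whose cost it does not yet know. Third, a useful policy may exceed the budget by a constant. Diluting it with the baseline then loses a constant amount of reward per episode.

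### 1.1 Our Contribution

**Play or cut.** We prove a geometric dichotomy. A proposed policy can either be mixed with policies found earlier, at a price controlled by its suboptimality and its estimation error, or it rules out a constant fraction of the remaining Lagrange multipliers.

**A reduction from safe to unconstrained learning.** Take any unconstrained learner with regret $\sqrt{\Gamma K}$ and $M$ policy switches. For $m$ constraints and normalized slack $\gamma=\zeta/H$, MaC is safe with high probability and has regret $\tilde O(m^{3/2}\sqrt{(\Gamma+M)K}/\gamma)$. It certifies only the policies that it runs, using their own samples. It also bounds the suboptimality of each individual episode.

**Minimax rates.** Existing unconstrained learners then give the upper bounds in the table, and we prove matching lower bounds. The tabular rate is tight for every $K$, once it is capped at the trivial bound.

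### 1.2 Related Work

#### 1.2.1 Learning in constrained MDPs

Efroni et al. (2020) allow violations that are sublinear in $K$. The papers in the table forbid violations and are closest to ours. They deploy Markov policies, whereas we deploy mixtures, as Stradi et al. (2025) do for adversarial rewards with hard constraints. Vaswani et al. (2022) and Liu, Li and Yang (2025) obtain near-optimal sample complexity for a feasible *final* policy, without requiring safe training.

#### 1.2.2 Online learning with unknown constraints

Moving toward a strictly feasible decision is a standard device in bandits (Pacchiano et al., 2021), online learning (Sridharan and Yoo, 2024) and control (Hutchinson et al., 2026). Hu et al. (2025) treat constrained contextual bandits through offline regression. Miryoosefi et al. (2019) reduce constrained to unconstrained reinforcement learning for the final policy. Yang et al. (2022) give a reduction for cumulative constraints, where slack can be saved across episodes. In our setting it cannot.

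#### 1.2.3 Cutting planes and rare switching

We combine column generation (Dantzig and Wolfe, 1960) with the center-of-gravity method (Levin, 1965; Newman, 1965). Gladin et al. (2023) apply cutting planes to the dual of a constrained MDP. Querying central points to limit regret is an idea from convex bandits (Agarwal et al., 2011; Lattimore and György, 2021). Learning with few switches was studied by Bai et al. (2019). Our hard instances extend those of Domingues et al. (2021) and Zhou et al. (2021).

## 2 Problem Formulation

Let $\Pi$ be a set of policies. Running $\pi\in\Pi$ for one episode produces a fresh trajectory, a reward in $[0,1]$ and a cost vector in $[0,1]^m$, where $m\ge1$. The means $r(\pi)$ and $c(\pi)$ are unknown. A *mixture* draws one policy at the start of the episode and follows it, so $r$ and $c$ extend linearly to mixtures.

Given a budget $\tau\in[0,1]^m$, the *slack* of a mixture is $g(\mu)=\tau-c(\mu)$. Vector inequalities are coordinatewise. Define
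$$\mathrm{OPT}=\sup\{r(\mu):g(\mu)\ge0\}.$$
The agent knows a baseline $\pi_0\in\Pi$ and a number $\gamma\in(0,1]$ with $g(\pi_0)\ge\gamma\mathbf 1$. In episode $k$ it selects a mixture $\mu_k$ from the past observations. It has two objectives.

- **Safety:** with probability at least $1-\delta$, $g(\mu_k)\ge0$ for all $k\le K$.
- **Low regret:** $\mathrm{Reg}(K)=\sum_{k\le K}(\mathrm{OPT}-r(\mu_k))$ is small.

Our two applications are episodic MDPs with a fixed initial state and step-dependent transitions. There $\Pi$ contains all policies, and the reward and costs of an episode are averages of $H$ per-step values in $[0,1]$.

In a *tabular* MDP, the transitions and the per-step reward and cost distributions are unknown. In a *linear* MDP, $P_h(\cdot\mid s,a)=\langle\phi(s,a),\psi_h(\cdot)\rangle$ for a known $\phi$ with values in the unit ball of $\mathbb R^d$. The signed measures $\psi_h$ are unknown, with total mass of norm at most $\sqrt d$. Rewards and costs are known linear functions of $\phi$, with coefficients of norm at most $\sqrt d$.

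*Remark 1.* To convert to the units of the introduction, multiply the regret by $H$ and put $\gamma=\zeta/H$.

*Remark 2.* Mixtures do not weaken the constraint or the benchmark. Every mixture has the same state-action occupancies as some randomized Markov policy (Altman, 1999). Conversely, a randomized Markov policy is itself a lottery over deterministic policies, some of which may be infeasible.

We close this section with the price of a margin.

**Proposition 1 (Cost of a margin).** For $\beta\in[0,1]$, let $\mu^\beta=(1-\beta)\mu+\beta\pi_0$. Then
$$r(\mu^\beta)\ge r(\mu)-\beta,\qquad g(\mu^\beta)\ge(1-\beta)g(\mu)+\beta\gamma\mathbf 1.$$

This follows at once from linearity and $0\le r\le1$.

**Example 1 (Delivery robot).** Let $m=1$ and $\tau=0.5$. Idling has $(r,c)=(0,0.3)$ and is the baseline, so $\gamma=0.2$. A slow route has $(0.5,0.3)$ and a fast route has $(0.9,0.7)$. Mixing the two routes evenly is optimal and earns $0.7$. Making the fast route safe with the baseline earns only $0.45$. The baseline can absorb a small error, but a large violation needs a better partner.

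## 3 Safe Exploration without a Known Model

Fix a reward target $z\in[0,1]$ and an accuracy $\Delta\in(0,1]$, and put $\epsilon=\gamma\Delta/8$.

### 3.1 Design with Known Values

Define the *score* of a mixture as
$$x(\mu)=\big(\gamma(r(\mu)-z),\,g_1(\mu),\dots,g_m(\mu)\big)\in[-1,1]^{m+1}.$$
A mixture is safe and meets the target exactly when $x(\mu)\ge0$. Let $\Sigma$ be the probability simplex in $\mathbb R^{m+1}$, and define
$$\Phi(w)=\sup_{\pi\in\Pi}w\cdot x(\pi),\qquad w\in\Sigma.$$
Evaluating $\Phi(w)$ is an unconstrained problem. One small value of $\Phi$ is enough to bound OPT.

**Lemma 2 (Upper bound from one weight).** If $\Phi(w)\le2\epsilon$ for some $w\in\Sigma$, then $\mathrm{OPT}\le z+\Delta/2$.

A margin of order $\Delta$ also repairs any mixture whose score is nearly nonnegative.

**Lemma 3 (Robustness).** If $x(\mu)\ge-3\epsilon\mathbf 1$, then $\mu^{\Delta/2}$ is safe and $r(\mu^{\Delta/2})\ge z-7\Delta/8$.

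### 3.2 Distributionally Robust Design with Inaccurate Values

A *certificate* for $\mu$ is a vector $y\in[-1,1]^{m+1}$. It is *valid* if $y\le x(\mu)$, so it represents the worst case over an ambiguity set for the score. A *library* is a finite list of mixtures with certificates $y^1,y^2,\dots$. For a distribution $\nu$ over the library, write $y(\nu)=\sum_i\nu_iy^i$. Define
$$G(w)=\max_i w\cdot y^i,\qquad W=\{w\in\Sigma:G(w)\le\epsilon\}.$$

By the minimax theorem, $\min_\Sigma G\ge0$ exactly when some $\nu$ has $y(\nu)\ge0$. Until that happens, we need new policies. To try a proposal with certificate $y$ at weight $\alpha$, we solve the robust linear program
$$\text{find }\nu\quad\text{such that}\quad\alpha y+(1-\alpha)y(\nu)\ge-3\epsilon\mathbf 1.\tag{1}$$
If all certificates are valid, Lemma 3 turns any solution into a safe mixture. The next theorem says how large $\alpha$ can be. Volumes are $m$-dimensional, with $\operatorname{vol}\Sigma=1$.

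**Theorem 4 (Play or cut).** Suppose $-2\epsilon\le\min_\Sigma G<0$. Then $\operatorname{vol}W\ge\epsilon^m$. Let $\bar w$ be the centroid of $W$, and for a certificate $y$ define
$$\rho=\epsilon-\bar w\cdot y,\qquad\omega=\max_{w\in W}(w-\bar w)\cdot y.$$

- **Cut.** If $\omega>2m\rho$, adding $y$ to the library multiplies $\operatorname{vol}W$ by at most $1-\frac1{2e}$.
- **Play.** If $\omega\le2m\rho$, then $\rho\ge0$ and (1) is feasible with $\alpha=\epsilon/(\epsilon+4m^2\rho)$.

In the second case, one sample of the proposal takes about $1+4m^2\rho/\epsilon$ episodes. This is linear in $\rho$, and an unconstrained learner for the weight $\bar w$ keeps the *sum* of the values $\rho$ small. Its regret bound therefore becomes a bound on time.

**Example 2 (Delivery robot, continued).** Take $z=0.68$ and $\Delta=0.08$, so $\epsilon=0.002$, and suppose certificates are exact. The slow route scores $(-0.036,0.2)$ and the fast route $(0.044,-0.2)$. Write $w=(1-t,t)$ and start with $W=\Sigma$. At $t=1/2$ the slow route is best, and it cuts $W$ down to $t\le0.161$. At the new centroid the fast route is best, and it also cuts. The even mixture now has certificate $(0.004,0)$, so the target is met.

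## 4 Adaptive Safe Learning

We use an unconstrained learner only through the following property.

**Definition 1 (Base learner).** For $w\in\Sigma$, give an episode with reward $\hat r$ and costs $\hat c$ the payoff $w_0\gamma\hat r+\sum_jw_j(1-\hat c_j)$. A *$(\Gamma,D,M)$-learner* takes $w$ and a budget $n\le K$, and runs policies $\pi_1,\dots,\pi_n\in\Pi$. With probability at least $1-\delta/(4K)$:

- its regret for this payoff, relative to the best policy in $\Pi$, is at most $\sqrt{\Gamma n}+D$;
- the sequence $\pi_1,\dots,\pi_n$ consists of at most $M$ blocks of identical policies.

The mean payoff differs from $w\cdot x(\pi)$ by a constant. Hence the regret equals $\sum_s(\Phi(w)-w\cdot x(\pi_s))$.

**Certificates.** Put $\iota=\log(8(m+1)K/\delta)$ and $Q=\Gamma+\iota M$. Suppose the learner proposes $\pi_s$ after $l$ samples in its current block. If $l=0$, set $\underline r=0$ and $\overline c=\mathbf 1$. Otherwise, lower the block's average reward by $\sqrt{\iota/l}$, raise its average costs by the same amount, and clip to $[0,1]$, obtaining $\underline r$ and $\overline c$. The certificate is
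$$y_s=(\gamma(\underline r-z),\ \tau-\overline c).\tag{2}$$

> **Algorithm 1: Margin-and-Cut (MaC)**
>
> Set $F=0$ and $\Delta=1$, and let the incumbent be $\pi_0$. Repeat the following *stage*, stopping as soon as $K$ episodes have been played.
>
> 1. Set $z=F+\Delta/4$, $\epsilon=\gamma\Delta/8$ and $n=\lceil150Q/\epsilon^2+2D/\epsilon\rceil$. Reset the library to the incumbent alone, with certificate $(-2\epsilon,0,\dots,0)$.
> 2. If $\min_\Sigma G\ge0$, make a library mixture $\nu$ with $y(\nu)\ge0$ the incumbent, set $F=z$, and go to step 5.
> 3. Compute the centroid $\bar w$ of $W$. Start a *probe*, meaning a fresh copy of the learner with weight $\bar w$ and budget $\min\{n,K\}$.
> 4. For $s=1,\dots,n$, obtain the proposal $\pi_s$ and its certificate $y_s$.
>    - If $y_s$ cuts, add $(\pi_s,y_s)$ to the library, abandon the probe, and return to step 2.
>    - Otherwise take $\alpha_s$ from Theorem 4 and $\nu_s$ from (1). Deploy
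>    $$\tfrac\Delta2\,\pi_0+\big(1-\tfrac\Delta2\big)\big(\alpha_s\pi_s+(1-\alpha_s)\nu_s\big)$$
>    until the branch $\pi_s$ is drawn. Pass that episode to the learner.
> 5. Replace $\Delta$ by $3\Delta/4$.

The algorithm keeps OPT inside $[F,F+\Delta]$. A stage ends either because the library reaches the target, or because a whole probe passes without a cut. The latter shows that OPT is not far above the target. The weight $\Delta/2$ on the baseline is the shrinking margin.

**Theorem 5 (Regret upper bound of MaC).** Run MaC with a $(\Gamma,D,M)$-learner. With probability at least $1-\delta$, every episode $k\le K$ is safe and satisfies
$$\mathrm{OPT}-r(\mu_k)=O\!\left(\frac{m^{3/2}\iota}{\gamma}\sqrt{\frac Qk}+\frac{m^3\iota^2D}{\gamma k}\right),$$
with an absolute implied constant. In particular,
$$\mathrm{Reg}(K)=\tilde O\!\left(\frac{m^{3/2}\sqrt{(\Gamma+M)K}+m^3D}{\gamma}\right).$$

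In both of our models, the optimal unconstrained learners have $M=\tilde O(\Gamma)$. Certification therefore adds only logarithmic factors.

**Corollary 6 (Tabular and linear MDPs).** With probability at least $1-\delta$, MaC is safe and has the following regret.

1. In tabular MDPs, $\tilde O(\min\{K,\ m^{3/2}\sqrt{SAHK}/\gamma\})$ for every $K\ge1$.
2. In linear MDPs, $\tilde O((m^{3/2}d\sqrt{HK}+m^3d^7H^7)/\gamma)$.

Taking $\delta=1/K$ gives the same bounds on expected regret.

### 4.1 Regret Lower Bound of Safe Learning

Both rates are optimal, including their dependence on the slack.

**Theorem 7 (Lower bounds).** Let $m=1$, let $H\ge10$ be even, and let $0<\gamma\le1/8$. Consider any algorithm that is safe with probability at least $3/4$ on every instance of the given class.

1. In tabular MDPs with $S\ge5$ and $A\ge2$, some instance has $\mathbb E\,\mathrm{Reg}(K)=\Omega(\min\{K,\sqrt{SAHK}/\gamma\})$.
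2. In linear MDPs with $d\ge8$ and $K\ge d^2H$, some instance has $\mathbb E\,\mathrm{Reg}(K)=\Omega(\min\{K,d\sqrt{HK}/\gamma\})$.

The algorithm may use arbitrary history-dependent policies and may know all rewards and costs.

The proof places a hard unconstrained problem behind a gate. Entering earns full reward, but mistakes inside use up the budget. The only way to pay for them is to stay out, at an exchange rate of order $1/\gamma$. Related effects of the slack appear in the lower bounds of Vaswani et al. (2022) and Stradi et al. (2025).

### 4.2 Extension to General Evaluators

Rare switching is used only to build certificates. Any other evaluator, such as an off-policy one, can take its place.

**Theorem 8 (Plug-in certificates).** Suppose that with each proposal the learner supplies its own $\underline r\in[0,1]$ and $\overline c\in[0,1]^m$, defining $y_s$ by (2). Suppose that for every $w$ and $n\le K$, with probability at least $1-\delta/(4K)$, these certificates are valid and
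$$\sum_{s\le n}\big(\Phi(w)-w\cdot y_s\big)\le\sqrt{Qn}+D,$$
where $Q\ge1$. Use them in MaC, except that each probe begins with $\underline r=0$ and $\overline c=\mathbf 1$, and replace $D$ by $D+1$. Then the per-episode guarantees of Theorem 5 hold with this $Q$ and $D+1$.

### 4.3 Discussions

**Robustness to misspecification.** The safety claim in Theorem 5 uses only the validity of the certificates. It survives even if the learner's model is wrong and its regret bound fails.

**Computation.** Each proposal requires a few small linear programs, and each probe requires the centroid of a polytope in dimension $m$. The overhead is polynomial for fixed $m$. For $m=1$, the centroid is the midpoint of an interval.

**Limits of the results.** Optimality is up to logarithmic factors and for fixed $m$. With many constraints, methods based on uniform confidence sets may be preferable. In linear MDPs the bounds match only for large $K$, because we inherit the base learner's additive term. Finally, we do not prove that the same rates are attainable with Markov policies alone. Converting a mixture into a Markov policy requires knowledge of the transitions.

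## 5 Conclusions

A shrinking safety margin, combined with a cutting-plane search over multipliers, turns a rarely switching learner into a safe one. In tabular and linear MDPs, the minimax price of episode-wise safety is a factor $H/\zeta$, up to logarithms.

The reduction makes no other use of the model. It applies to any class for which the payoffs in Definition 1 can be learned with few switches. It remains open whether Markov policies suffice, and how the optimal regret depends on the number of constraints.

## Appendix A: Deferred Proofs

### A.1 Proof of Lemmas 2 and 3

**Lemma 2.** Let $\mu$ be safe with $r(\mu)=z+b$ and $b>0$. Proposition 1 with $\beta=b/2$ gives $x(\mu^\beta)\ge(\gamma b/2)\mathbf 1$. Hence $\gamma b/2\le\Phi(w)\le2\epsilon$, that is, $b\le\Delta/2$.

**Lemma 3.** Proposition 1 gives $g(\mu^{\Delta/2})\ge(-3\epsilon+\gamma\Delta/2)\mathbf 1=\epsilon\mathbf 1$. It also gives $r(\mu^{\Delta/2})\ge z-3\epsilon/\gamma-\Delta/2=z-7\Delta/8$. $\square$

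### A.2 Proof of Theorem 4

We use two classical facts about an $m$-dimensional convex body $W$ with centroid $\bar w$.

- **(C1)** Every closed halfspace containing $\bar w$ contains at least a $1/e$ fraction of the volume of $W$ (Grünbaum, 1960).
- **(C2)** If $w\in W$, then $\bar w-(w-\bar w)/m\in W$ (Bonnesen and Fenchel, 1934).

**Volume.** Choose $w^\circ\in\Sigma$ with $G(w^\circ)<0$. The function $G$ is convex and at most $1$. So $W$ contains $(1-\epsilon)w^\circ+\epsilon\Sigma$, which has volume $\epsilon^m$.

**Cut.** Let $w^+\in W$ attain $\omega$, and put $t=1/(2m)$. By (C1), the set $U=\{w\in W:(w-\bar w)\cdot y\ge0\}$ has volume at least $\operatorname{vol}(W)/e$.

The set $(1-t)U+tw^+$ lies in $W$. Its volume is at least $\operatorname{vol}(W)/(2e)$, because $(1-t)^m\ge1/2$. Each of its points satisfies
$$w\cdot y\ge\bar w\cdot y+t\omega=\epsilon-\rho+\frac{\omega}{2m}>\epsilon.$$
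All these points leave $W$ when $y$ joins the library.

**Play.** Since $\omega\ge0$, we have $\rho\ge0$. By (C2), $(w-\bar w)\cdot y\in[-m\omega,\omega]$ on $W$. Using $\omega\le2m\rho$, all $w,w'\in W$ satisfy
$$w\cdot y\ge\epsilon-\rho-m\omega\ge-3m^2\rho,\qquad|(w-w')\cdot y|\le(m+1)\omega\le4m^2\rho.\tag{3}$$
The choice of $\alpha$ gives $3m^2\rho\alpha\le\epsilon$ and $4m^2\rho\alpha/\epsilon=1-\alpha$.

If $w\in W$, then (3) and $G\ge-2\epsilon$ yield
$$\alpha\,w\cdot y+(1-\alpha)G(w)\ge-3\epsilon.$$

If $w\in\Sigma\setminus W$, put $t=\epsilon/G(w)\in(0,1)$ and $w'=(1-t)w^\circ+tw$. Convexity gives $w'\in W$. Since $w=w^\circ+(w'-w^\circ)/t$, the bounds (3) imply
$$w\cdot y\ge-3m^2\rho-4m^2\rho\,G(w)/\epsilon.$$
Therefore $\alpha\,w\cdot y+(1-\alpha)G(w)\ge-\epsilon$.

Combining the two cases with the minimax theorem,
$$\max_\nu\min_{w\in\Sigma}w\cdot\big(\alpha y+(1-\alpha)y(\nu)\big)=\min_{w\in\Sigma}\big[\alpha\,w\cdot y+(1-\alpha)G(w)\big]\ge-3\epsilon.$$
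This proves that (1) is feasible. $\square$

### A.3 Proof of Theorem 5

**The algorithm is well defined.** The incumbent's certificate ensures $G\ge-2\epsilon$, so Theorem 4 applies whenever a probe starts. The quantity $F+\Delta$ never increases, so $z\le1$.

Each stage starts with $\min_\Sigma G<0$ and therefore contains a probe. The first certificate of a probe has nonpositive coordinates. For it, $\omega\le-\bar w\cdot y<\rho$, so it does not cut. Every probe thus uses at least one episode, and there are at most $K$ probes.

**Three good events.** First, list in order the at most $K$ samples passed to learners. In each coordinate, their deviations from the means of the policies that produced them are martingale differences with conditional range $1$. By Azuma–Hoeffding, the average deviation over a fixed interval of $l$ samples exceeds $\sqrt{\iota/l}$ in absolute value with probability at most $2e^{-2\iota}$.

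Take a union bound over $K^2$ intervals and $m+1$ coordinates. Outside probability $\delta/4$, every certificate built from $l\ge0$ samples satisfies
$$0\le x(\pi_s)-y_s\le2\sqrt{2\iota/(l+1)}\;\mathbf 1.\tag{4}$$

Second, the draw of the branch $\pi_s$ precedes the episode and uses fresh randomness. Each learner therefore sees the same interaction it would see if run alone. For the analysis, extend any unfinished probe to its full budget with fictitious episodes. Outside probability $\delta/4$, all probes satisfy Definition 1. The regret terms are nonnegative, so the same bounds hold for every prefix.

Third, the wait for the branch $\pi_s$ is geometric with success probability $q\ge\alpha_s/2$. It exceeds $\lceil\iota/q\rceil$ with probability at most $e^{-\iota}$. There are at most $K$ waits. Outside probability $\delta/4$, each lasts at most $4\iota/\alpha_s$ episodes.

We work on the intersection of these three events.

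**Safety.** We show by induction over stages that the incumbent is safe and earns at least $F$. This holds initially. If it holds at the start of a stage, the incumbent's certificate is valid, since $\gamma(F-z)=-2\epsilon$. All other certificates are valid by (4). So an incumbent selected in step 2 is safe and earns at least $z$, which completes the induction.

By (1) and Lemma 3, every deployed mixture is safe and satisfies
$$r(\mu_k)\ge z-7\Delta/8.\tag{5}$$

**Total error of a probe.** Consider a stage with $n\le K$. Over a block of length $b$, the upper bounds in (4) sum to at most $4\sqrt{2\iota b}$. Over at most $M$ blocks, they sum to at most $6\sqrt{\iota Mn}$. Summing over the proposals that the probe reaches, we obtain
$$\sum_s\big(\Phi(\bar w)-\bar w\cdot y_s\big)\le\sqrt{\Gamma n}+D+6\sqrt{\iota Mn}\le\sqrt{37Qn}+D\le\epsilon n.\tag{6}$$
The last step uses the choice of $n$. Every term on the left is nonnegative.

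**The upper bound on OPT.** We claim that $\mathrm{OPT}\le F+\Delta$ in every stage. It holds initially. An exit through step 2 leaves $F+\Delta$ unchanged.

Otherwise, a probe completes $n\le K$ samples without a cut. Then $\rho_s=\epsilon-\bar w\cdot y_s\ge0$ for all $s$. Summing and using (6),
$$0\le\sum_s\rho_s\le n\big(\epsilon-\Phi(\bar w)\big)+\epsilon n.$$
Thus $\Phi(\bar w)\le2\epsilon$. Lemma 2 gives $\mathrm{OPT}\le z+\Delta/2=F+3\Delta/4$, which proves the claim.

Together with (5), the claim shows that every episode of a stage satisfies
$$\mathrm{OPT}-r(\mu_k)\le\tfrac34\Delta+\tfrac78\Delta\le16\epsilon/\gamma.\tag{7}$$

**Length of a stage.** Suppose $n\le K$. The incumbent shows that $\Phi(\bar w)\ge-2\epsilon$. By (6), the played proposals of a probe have $\sum_s\rho_s\le3\epsilon n+\epsilon n$. The probe therefore lasts at most
$$\sum_s\frac{4\iota}{\alpha_s}=4\iota\sum_s\Big(1+\frac{4m^2\rho_s}{\epsilon}\Big)\le68m^2\iota n$$
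episodes.

By Theorem 4, a probe can start after $j$ cuts only if $(1-\frac1{2e})^j\ge\epsilon^m$. Since $1/\epsilon\le n\le K$, a stage has at most $1+2em\log(1/\epsilon)\le7m\iota$ probes. Its length is thus at most $476m^3\iota^2n$. This bound also holds, trivially, when $n>K$.

**Bounding the regret.** Let episode $k$ belong to the stage with parameter $\epsilon$. This parameter shrinks by a factor $3/4$ per stage, so summing the stage lengths gives
$$k=O\Big(m^3\iota^2\big(Q/\epsilon^2+D/\epsilon\big)\Big).$$
Hence $\epsilon=O(m^{3/2}\iota\sqrt{Q/k}+m^3\iota^2D/k)$. Substituting into (7) proves the per-episode bound, and summing over $k$ proves the regret bound. $\square$

### A.4 Proof of Corollary 6

The payoff in Definition 1 is the average of the step rewards $w_0\gamma r_h+\sum_jw_j(1-c_{j,h})$, which lie in $[0,1]$. The regret bounds quoted below are for total reward, so we divide them by $H$.

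**Tabular MDPs.** Zhang et al. (2024, Theorem 1) prove that, for every $n\ge1$, their algorithm MVP has regret
$$O\Big(\sqrt{SAH^3n\log^5(SAHn/\delta')}\Big)$$
with probability at least $1-\delta'$. It recomputes its policy only when the visit count of some step-state-action triple reaches a power of two. With $\delta'=\delta/(4K)$, we may take $\Gamma=\tilde O(SAH)$, $D=0$ and $M\le1+SAH(1+\log_2K)$. The bound $\mathrm{Reg}(K)\le K$ is trivial.

**Linear MDPs.** He et al. (2023, Theorem 5.1) prove that, with high probability, LSVI-UCB++ has regret $\tilde O(d\sqrt{H^3n}+d^7H^8)$ and makes $\tilde O(dH)$ policy updates. The dependence on the inverse failure probability is polylogarithmic.

The constant $1$ is linear in $\phi$, with coefficient equal to the total mass of $\psi_h$. So half of our step reward is linear with coefficient of norm at most $\sqrt d$, as their model requires. Halving costs a factor of two in regret. We may take $\Gamma=\tilde O(d^2H)$, $D=\tilde O(d^7H^7)$ and $M=\tilde O(dH)$.

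In both cases, Theorem 5 gives the result. $\square$

### A.5 Proof of the Lower Bound (Theorem 7)

**The gate.** At step 1, the agent either moves to an absorbing state *out* or enters a test. The test occupies steps $2,\dots,H/2$, so it has $L=H/2-1\ge H/4$ steps. It ends in one of two absorbing states, *pass* and *fail*. We will use finite families of tests that share a smallest failure probability $f^*\ge1/4$.

Rewards and costs are zero in the first half of the episode. In each step of the second half they are:

| State | Reward | Cost |
|---|---|---|
| pass | $1$ | $0$ |
| fail | $1$ | $1$ |
| out | $0$ | $f^*-2\gamma$ |

Set $\tau=f^*/2$. Staying out is a baseline with slack $\gamma$, and $\mathrm{OPT}=1/2$.

Given the past and the instance, let $q_k$ be the probability of entering in episode $k$. Let $e_k=\Pr(\text{enter and fail})-q_kf^*$, with the same conditioning. The regret of the episode is $(1-q_k)/2$, and its slack is $(1-q_k)\gamma-e_k/2$. Safety therefore means $e_k\le2\gamma(1-q_k)$.

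Draw the instance uniformly from the family. For each family we will find $\eta>0$ and variables $Z_k\in[0,1]$ such that
$$e_k\ge\eta\,\mathbb E[Z_k\mathbf 1\{\text{enter}\}\mid\text{past, instance}],\qquad\mathbb EZ_k\ge1/3.\tag{8}$$
When $\mu_k$ is safe, the conditional mean of $Z_k$ is then at most
$$(1-q_k)+e_k/\eta\le(1+2\gamma/\eta)(1-q_k).$$
The mixture $\mu_k$ is unsafe with probability at most $1/4$. Hence $1/3\le1/4+(1+2\gamma/\eta)\,\mathbb E(1-q_k)$. Summing over episodes,
$$\mathbb E\,\mathrm{Reg}(K)\ge\frac K{24}\cdot\frac{\eta}{\eta+2\gamma}\ge\frac K{48}\min\Big\{1,\frac{\eta}{2\gamma}\Big\}.\tag{9}$$

**The tabular test.** Entering leads to one of $S'=S-4$ *lane* states, chosen uniformly. In a lane, action $0$ waits and any other action ends the test. At the last test step, action $0$ also ends it. Call the $N=L(A-1)\ge4$ pairs of a test step and a nonzero action *arms*.

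Each lane has an independent, uniformly random secret arm. Ending the test with that arm fails with probability $1/2-\eta$. Every other ending fails with probability $1/2$. Choose
$$\eta=\tfrac14\min\{1,\sqrt{S'N/K}\}.$$
Let $Z_k=0$ if episode $k$ plays a secret arm, and $Z_k=1$ otherwise. The first part of (8) holds with equality.

Fix a lane and the secrets of all other lanes. Let $P_j$ be the law of the interaction when this lane's secret is $j$. Let $P_0$ be the law when it has no secret. If $n_j$ counts the plays of arm $j$ in this lane, the chain rule gives
$$\mathrm{KL}(P_0\|P_j)=-\tfrac12\log(1-4\eta^2)\,\mathbb E_0n_j\le4\eta^2\,\mathbb E_0n_j,\qquad\sum_j\mathbb E_0n_j\le K/S'.$$

Let $p_k(j)$ be the probability, given the past, that episode $k$ enters and would play arm $j$ if sent to this lane. It is the same function of the past under all these laws, and $\sum_jp_k(j)\le1$. By the inequalities of Pinsker and Jensen,
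$$\frac1N\sum_j\mathbb E_jp_k(j)\le\frac1N+\sqrt{\frac{2\eta^2K}{S'N}}\le\frac14+\frac1{\sqrt8}<\frac23.$$
Averaging over lanes and the other secrets gives $\mathbb EZ_k\ge1/3$. Since $S'N\ge SAH/40$ and $8\gamma\le1$, inequality (9) proves part 1.

**The linear test.** Put $d'=d-6$ and let the action set be $\{\pm1\}^{d'}$. At step 1, the first coordinate of the action decides whether to enter. Entering leads to a state *alive*. An instance is a sign array $\theta=(\theta_h)_h\in\{\pm1\}^{L\times d'}$.

At test step $h$, action $a$ moves from *alive* to *pass* with probability
$$p_h(a)=\frac1H+\lambda\,\theta_h\cdot a,\qquad\lambda=\frac1{16\sqrt{HK}}.$$
Otherwise the agent stays alive, or fails if this was the last test step. Outside the test steps, *alive* leads to *fail* and has no reward or cost. Since $K\ge d^2H$, all $p_h(a)$ lie in $[\frac1{2H},\frac3{2H}]$.

This is a linear MDP of dimension $d$. Use five indicator features for entering, declining, *out*, *pass* and *fail*. On the remaining $d'+1$ coordinates, give $(\textit{alive},a)$ the feature $(1,a/\sqrt{d'})/\sqrt2$. All transitions, rewards and costs are linear in these features. The total mass of $\psi_h$ has norm $\sqrt7$, and the reward and cost coefficients have norm at most $\sqrt2$.

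Fix the policy's internal randomness at the start of episode $k$. This determines whether it enters, and the array $a=(a_h)_h$ of actions it would take while alive. Let $Z_k$ be the fraction of entries in which $a$ and $\theta$ differ. The failure probability is $f(a)=\prod_h(1-p_h(a_h))$.

Every product of some of these factors is at least $1-\frac{3L}{2H}\ge1/4$. In particular, $f^*=f(\theta)\ge1/4$, and this value does not depend on $\theta$. Correcting one entry of $a$ lowers $f$ by at least $2\lambda/4$. So the first part of (8) holds with
$$\eta=\frac{\lambda Ld'}2\ge\frac d{512}\sqrt{\frac HK}.$$

Flipping one entry of $\theta$ changes one Bernoulli parameter per episode by $2\lambda$. Using $\mathrm{KL}(p\|p')\le(p-p')^2/(p'(1-p'))$, the divergence between the two histories is at most $16\lambda^2HK=1/16$. Their total variation distance is therefore below $0.18$.

Under the uniform prior, each entry of $a$ is then wrong with probability at least $(1-0.18)/2>1/3$. This establishes (8), and (9) proves part 2. $\square$

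### A.6 Proof of Theorem 8

Beyond their form (2), the proof in A.3 uses three properties of the certificates: they are valid, they satisfy (6), and the first one in each probe does not cut.

The last property holds by construction, so there are again at most $K$ probes. A union bound shows that, outside probability $\delta/4$, all probes satisfy the hypothesis of the theorem. This gives validity.

Replacing the first certificate increases the sum in the hypothesis by at most $1$. All its terms are nonnegative, so every prefix sums to at most $\sqrt{Qn}+D+1\le\epsilon n$. This is (6). The rest of A.3 applies unchanged. $\square$
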